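\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\maxeq}{\textup{\textsc{max-eq}}}
\newcommand{\mineq}{\textup{\textsc{min-eq}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\epsilon}

\title{\textbf{On Nash Dynamics beyond Matching Markets:\\ Convergence to the Core with Tight Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Deng showed that when unit-demand buyers face the maximum competitive equilibrium mechanism, a natural bidding rule, the aligned best response, converges to an efficient allocation at nearly the VCG prices. We show that convergence needs neither unit demand nor that mechanism. It holds for arbitrary valuations, including complements, from any initial bids and in any order of play. The mechanism may be any one that maximizes the total bid and charges each buyer between his VCG payment and his bid. The limit is efficient, and its utilities are within the bid increment $\eps$ of a buyer-optimal core point. They are within $\eps$ of the VCG utilities whenever these lie in the core.

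With $n$ buyers, values at most $V$ and optimal welfare $\opt$, the dynamics takes $O(n^2V/\eps)$ bid changes and $O(\min\{nV,\opt\log n\}/\eps)$ rounds. All three bounds are attained. In matching markets $\lceil V/\eps\rceil+2$ rounds suffice, even if buyers move simultaneously. Finally, the two remaining hypotheses cannot be dropped: the dynamics can cycle under simultaneous moves with additive buyers, and under income effects with unit-demand buyers.
\end{abstract}

\section{Introduction}

A seller who runs the same auction repeatedly must expect the buyers to adjust their bids. Its long-run revenue depends on where this adjustment ends, if it ends at all. For a single item the answer is familiar. In a first price auction the losers outbid the winner, the winner shades his bid, and the price settles at about the second highest value.

Chen and Deng~\cite{CD} extended this picture to the matching markets of Shapley and Shubik~\cite{SS}. Their seller computes the maximum competitive equilibrium (\maxeq) of the submitted bids. Their buyers take turns playing the {\em aligned best response}: a buyer lowers all of his values by a common amount, chosen so that he wins by one bid increment $\eps$. They proved that this process converges to an efficient allocation and that, once all bids are aligned, its limit is within $\eps$ of the minimum competitive equilibrium (\mineq) of the true market.

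Their proof rests on a monotonicity property. After everyone has responded once, only losers want to move, and so prices only rise. With complements this is false.

\begin{example}[Free riding]\label{ex-free}
Let $\eps=1$. Buyer 1 values the first of two items at 2, buyer 2 values the second at 6, and buyer 3 values only the pair, at 5. The auction is pay-as-bid. At the bids $(0,6,5)$, buyer 2 wins by one increment and is content. Now buyer 1 bids 1 to get his item. This helps buyer 2 against buyer 3, and buyer 2 lowers his bid to 5. The revenue goes from 6 up to 7 and back to 6.
\end{example}

So one buyer's raise may be undone by another buyer, and it is not clear that the process makes progress. We show that it does. The quantity that is monotone is the winning total bid plus the utilities that all buyers, winners and losers, are asking for. It never increases, and in each round it falls by $\eps$ or reaches the optimal welfare.

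The argument uses no property of the valuations, and little about the mechanism. Call a mechanism {\em admissible} if it maximizes the total bid and charges every buyer between his VCG payment and his bid. The class contains \maxeq, every other competitive equilibrium rule for a matching market, the pay-as-bid package auction, and all core-selecting auctions. A {\em round} is a period in which each buyer responds at least once. Let $V$ be the largest value of any of the $n$ buyers and $\opt$ the optimal welfare. As in~\cite{CD}, take values and bids to be multiples of $\eps$.

\medskip
\noindent\textbf{Theorem.} \textit{For arbitrary valuations, any admissible mechanism, any initial bids and any order of the buyers, the aligned best response converges to an efficient outcome. It takes $O(n^2V/\eps)$ bid changes, $O(nV/\eps)$ rounds and $O((\opt/\eps)\log n)$ rounds. None of these bounds can be improved by more than a constant factor.}
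\medskip

We also determine the possible limits exactly. They do not depend on the mechanism, so revenue equivalence extends to the whole class, up to $\eps$ per buyer.

\medskip
\noindent\textbf{Theorem.} \textit{The limit utilities are within $\eps$ of a buyer-optimal core point. If the VCG utilities lie in the core, as they do for gross substitutes, the limit is unique and within $\eps$ of them. In a matching market, every competitive equilibrium mechanism comes within $\eps$ of the \mineq\ prices in $\lceil V/\eps\rceil+2$ rounds, even if buyers move simultaneously.}
\medskip

The first theorem still assumes that buyers move one at a time and have quasi-linear utilities. One might hope to remove both assumptions, at least for substitutes. We show that neither can be removed (Theorem~\ref{thm-cycle}). In particular, the result of Chen and Deng does not extend to matching markets with income effects~\cite{DG}. There the bids can cycle near zero although all equilibrium prices are high.

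\subsection{Related Work and Motivation}

The static theory behind our results is well known. Aligned bids are the truthful, or profit-target, strategies of Bernheim and Whinston~\cite{BW}. They showed that such strategies contain a best response in a pay-as-bid menu auction, and that the resulting equilibria give the buyer-optimal core points. Day and Milgrom~\cite{DM} extended this to core-selecting auctions. The class that we call admissible was studied by Beck and Ott~\cite{BO}, who characterized its Nash equilibria. Babaioff, Nisan and Paes Leme~\cite{BNP} found the same core constraints in a pricing game among sellers. Our contribution is the dynamics: that uncoordinated play reaches these equilibria, and how fast.

For unit-demand buyers, Nisan, Schapira, Valiant and Zohar~\cite{NSVZ} proved convergence to the VCG outcome in first price auctions, independently of~\cite{CD}. For general valuations, the closest work that we know is by Hoy, Jain and Wilkens~\cite{HJW}. They study profit-target bids in a pay-as-bid auction under behavioral axioms. If losers act sooner than winners, the bids come close to the boundary of a core-like set. If in addition the buyer with the most at stake acts first, the bids converge to the egalitarian equilibrium. Their buyers need less information than ours. In return, we assume nothing about the order of play, cover all admissible mechanisms, and obtain tight rates. The core can also be reached by centrally organized monotone procedures, such as the ascending proxy auction~\cite{AM} and the water-filling algorithm of~\cite{NHIKL}. The last round of our dynamics resembles the latter.

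In neighboring models convergence is more fragile. With item bidding, best responses can take exponential time or fail to converge, though they give approximate welfare guarantees~\cite{DK}. For envy-free pricing of identical units with budgets, they converge from truthful bids but may cycle from other bids~\cite{BF}. For bilateral offers in trading networks, exact convergence has been proved on sparse networks~\cite{Lock,FGLT}.

Our dynamics can be read as coordinate descent on a maximum of affine functions, a method analyzed in~\cite{VW}. The use of a margin $\eps$ to keep such a method from stalling goes back to the auction algorithm of Bertsekas~\cite{Ber}.

\medskip
{\em Organization.} Section 2 sets up the market and the mechanisms. Section 3 defines the dynamics, proves convergence, and states the upper and lower bounds. Section 4 describes the limits and treats matching markets. Section 5 concludes. The remaining proofs and the constructions are in the appendices.

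\section{Preliminaries}

A market consists of a set $N$ of $n$ buyers and a finite set of outcomes. Buyer $i$ has a value $v_i(o)\ge0$ for each outcome $o$. If $o$ is chosen and he pays $P_i$, his utility is $u_i=v_i(o)-P_i$. In a {\em combinatorial auction} the outcomes are allocations of items, and values and bids depend only on the buyer's own bundle. In a {\em matching market} each buyer receives at most one item, and we write $v_{ij}$ for his value for item $j$.

We write $x^+=\max\{x,0\}$ and $y(T)=\sum_{i\in T}y_i$. Let $V=\max_{i,o}v_i(o)$, and for $S,T\subseteq N$ let
\[
w(S)=\max_o\sum_{i\in S}v_i(o),\qquad \opt=w(N),\qquad c(T)=\opt-w(N\setminus T).
\]
An outcome is {\em efficient} if its total value is $\opt$. The {\em VCG utility} of buyer $i$ is $u_i^*=c(\{i\})$.

\begin{definition}{\sc (Core)}
The {\em core} is the set of buyer utilities
\[
\mathcal C=\{y\in\mathbb R_{\ge0}^N:\ y(T)\le c(T)\text{ for all }T\subseteq N\},
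\]
where the seller receives $\opt-y(N)$. A core point is {\em buyer-optimal} if it is maximal in $\mathcal C$ in the coordinatewise order.
\end{definition}

A {\em competitive equilibrium} of a matching market is a matching together with nonnegative item prices, such that every buyer gets a most preferred option and unsold items are free. We use the following standard facts~\cite{SS,Leo,GS}. There are a minimum and a maximum equilibrium price vector. Every equilibrium price vector supports every efficient matching. The minimum prices $\mathbf p^*$ give the buyers their VCG utilities. The maximum price of an item is the loss in optimal welfare caused by deleting it.

\subsection{Admissible Mechanism Game}

Each buyer submits a bid $b_i(o)\ge0$ for every outcome. For a bid vector $\bb$, let $\bb_{-i}$ be the vector in which the bid of $i$ is replaced by zero, and put
\[
W(\bb)=\max_o\sum_i b_i(o),\qquad s_i=W(\bb)-W(\bb_{-i}).
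\]
We call $s_i$ the {\em margin} of $i$, and say that $i$ is {\em pivotal} if $s_i>0$.

\begin{definition}{\sc (Admissible mechanism)}
A mechanism is {\em admissible} if it chooses an outcome $o$ with total bid $W(\bb)$ and charges payments with $b_i(o)-s_i\le P_i\le b_i(o)$ for every $i$.
\end{definition}

The lower bound is the VCG payment for the submitted bids, and the upper bound is the pay-as-bid payment. Ties may be broken arbitrarily, and the rule may change over time. A core-selecting auction is admissible, because the two inequalities are among the core constraints of the reported market.

Every rule that selects a competitive equilibrium $(\mathbf p,\mathbf x)$ of the bids in a matching market is admissible as well. Indeed, let $y_k=b_{kx_k}-p_{x_k}\ge0$, with $y_k=0$ for an unmatched buyer. A matching of buyers in $S$ has total bid at most $y(S)+\sum_jp_j$, and $\mathbf x$ attains this bound for $S=N$. So $\mathbf x$ maximizes the total bid, and $S=N\setminus\{i\}$ gives $y_i\le s_i$.

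Fix a bid increment $0<\eps\le V$. As in~\cite{CD}, the initial bids are arbitrary subject to $0\le b_i\le v_i$. The market is {\em discrete} if all values and initial bids are multiples of $\eps$. We assume this only where we say so.

\section{Best Response Dynamics}

\subsection{Best Response Strategy}

The {\em target} of a bid $b_i$ is its largest discount, $\pi_i=\max_o\,(v_i(o)-b_i(o))$. The bid is {\em aligned} if $b_i(o)=(v_i(o)-\pi_i)^+$ for all $o$. Thus the truthful bid is the aligned bid with target 0. Let
\[
d_i=W(v_i,\bb_{-i})-W(\bb_{-i}),
\]
where $(v_i,\bb_{-i})$ is the vector in which $i$ bids truthfully. If $b_i$ is aligned, then $W(\bb)$ is the larger of $W(\bb_{-i})$ and $W(v_i,\bb_{-i})-\pi_i$, and so
\begin{equation}\label{eq-margin}
s_i=(d_i-\pi_i)^+ .
\end{equation}

\begin{definition}{\sc (Aligned best response)}\label{def-abr}
The {\em aligned best response} of buyer $i$ is the aligned bid with target $(d_i-\eps)^+$. It gives him margin $\min\{d_i,\eps\}$.
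\end{definition}

The name is justified by the following version of an observation from~\cite{BW,DM}.

\begin{lemma}\label{lem-br}
In an admissible mechanism, no bid gives buyer $i$ a utility above $d_i$, and the aligned best response gives him at least $(d_i-\eps)^+$.
\end{lemma}

At each step of the dynamics one buyer is {\em activated} and adopts his aligned best response. A {\em move} is a step that changes a bid. A {\em round} is a sequence of consecutive steps in which every buyer is activated at least once. A bid vector is {\em stable} if no buyer would move. By~\eqref{eq-margin}, a buyer with an aligned bid behaves as follows:
\begin{itemize}
\item if $s_i>\eps$, he {\em lowers} his bid, increasing his target by $s_i-\eps$;
\item if $s_i<\eps$ and $\pi_i>0$, he {\em raises} his bid, decreasing his target;
\item otherwise he does not move.
\end{itemize}

By Lemma~\ref{lem-br}, a stable vector is an $\eps$-Nash equilibrium of every admissible mechanism. In the discrete model of~\cite{CD}, where buyers expect the worst tie-breaking, it is an exact Nash equilibrium of the two seller-optimal mechanisms. For \maxeq\ this follows from \cite[Lemma 3.1]{CD}. In a pay-as-bid combinatorial auction, a bid with margin zero may win nothing, and a bid with margin $s_i\ge\eps$ earns at most $d_i-s_i$.

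In a matching market $d_i=\max_j(v_{ij}-q_j)^+$, where $\mathbf q$ is the \maxeq\ price vector of $\bb_{-i}$. So Definition~\ref{def-abr} is the bid of Chen and Deng. The one difference is that they let a buyer skip his turn when his utility already equals $d_i$. Our bounds on the number of moves hold for every order of activation, so they cover their rule too. With complements, however, skipping can destroy efficiency.

\begin{example}
Two buyers want one item each, at value 2, and bid zero. Two others want only the pair, at value 3, and bid truthfully. Every $d_i$ is zero, so all four could skip forever, with welfare 3 instead of 4. Under Definition~\ref{def-abr} the first two buyers raise their bids.
\end{example}

\subsection{Properties of the Best Response}

Define
\[
\Psi=W(\bb)+\pi(N),\qquad \Psi_i=W(\bb_{-i})+\pi(N)=\Psi-s_i .
\]
Since $b_i\le v_i\le b_i+\pi_i$ and $\pi_i\le V$, we always have
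\begin{equation}\label{eq-range}
\opt\le\Psi\le\opt+nV .
\end{equation}
The next lemma replaces the monotonicity of prices. Its second part says that a buyer with margin at least $\eps$ keeps such a margin for as long as the potential $\Psi$ stays constant.

\begin{lemma}\label{lem-potential}
Let buyer $k$ be activated, and mark the new quantities with primes.
\begin{itemize}
\item[(a)] $\Psi'\le\Psi$. If $b_k$ was aligned, then $\Psi-\Psi'=(\pi_k-d_k)^+$.
\item[(b)] $\Psi_i'\le\max\{\Psi_i,\ \Psi'-\eps\}$ for every $i\ne k$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem-pivotal}
The targets of the pivotal buyers with aligned bids sum to at most $\opt$. If all bids are aligned and every buyer with a positive target is pivotal, then $\Psi=\opt$ and every outcome that maximizes the total bid is efficient.
\end{lemma}

\subsection{Convergence of the Best Response Dynamics}

We can now prove the main theorem. It needs no discreteness.

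\begin{theorem}\label{thm-main}
For any valuations, any initial bids and any order of activation, the bid vector is stable after $\lceil nV/\eps\rceil+2$ rounds. At a stable vector every admissible mechanism chooses an efficient outcome.
\end{theorem}

\begin{proof}
Consider a round that starts with potential $\psi$. At its end all bids are aligned. Let $i$ be a buyer whose target is then positive. His last activation left $\Psi_i=\Psi-\eps\le\psi-\eps$, and by Lemma~\ref{lem-potential} the inequality $\Psi_i\le\psi-\eps$ survives the rest of the round. So either the round ends with $\Psi\le\psi-\eps$, or every buyer with a positive target ends it pivotal. In the second case $\Psi=\opt$ by Lemma~\ref{lem-pivotal}. By~\eqref{eq-range}, we have $\Psi=\opt$ after $\lceil nV/\eps\rceil$ rounds and at all later times.

Call a bid vector {\em safe} if all bids are aligned, $\Psi=\opt$, and $s_i\ge\eps$ whenever $\pi_i>0$. The argument above, with $\psi=\opt$, shows that the vector is safe after one more round. By Lemma~\ref{lem-potential} it then stays safe.

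At a safe vector nobody raises his bid. If a buyer lowers his bid, increasing his target by $\delta$, then $W(\bb)$ falls by exactly $\delta$ and each $W(\bb_{-i})$ falls by at most $\delta$. So no margin increases. Each buyer has margin at most $\eps$ after his next activation, and therefore never moves again. Hence one further round makes the vector stable.

At a stable vector every buyer with a positive target has margin $\eps$, so efficiency follows from Lemma~\ref{lem-pivotal}.
\end{proof}

The truthful vector is safe, so from truthful bids one round is enough. In general, a round may contain any number of moves, and $nV$ may be much larger than $\opt$. The next theorem deals with both points.

\begin{theorem}\label{thm-upper}
In a discrete market, for any initial bids and any order of activation,
\begin{itemize}
\item[(a)] the total number of moves is $O(n^2V/\eps)$;
\item[(b)] the bid vector is stable after $\lceil(K+1)\ln n\rceil+2K+2$ rounds, where $K=\opt/\eps$.
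\end{itemize}
\end{theorem}

All three bounds are tight, including the logarithm.

\begin{theorem}\label{thm-lower}
There are discrete combinatorial auctions, initial bids and orders of activation with the following behavior.
\begin{itemize}
\item[(a)] For any $n\ge4$ and any integer $V/\eps\ge3$, the dynamics lasts $\Omega(nV/\eps)$ rounds and makes $\Omega(n^2V/\eps)$ moves.
\item[(b)] For any large $n$ and any integer $K\ge\log_2n$, we have $\opt=\Theta(K\eps)$ and the dynamics lasts $\Omega(K\log n)$ rounds.
\end{itemize}
\end{theorem}

It remains to ask whether Theorem~\ref{thm-main} needs sequential moves and quasi-linear utilities. For a buyer with general preferences, an aligned bid reports one of his indifference curves. His aligned best response is the best curve that gives him margin $\eps$, or the curve of zero utility if there is none. For quasi-linear buyers this is Definition~\ref{def-abr}.

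\begin{theorem}\label{thm-cycle}
For every sufficiently small $\eps$ the following hold.
\begin{itemize}
\item[(a)] If buyers move simultaneously, the dynamics can cycle in a combinatorial auction with two items and three additive buyers.
\item[(b)] There is a matching market with four items and five buyers, independent of $\eps$, whose utilities are linear in money but not quasi-linear, in which the sequential dynamics can cycle. Every buyer is activated in the cycle, and all bids in it are $O(\eps)$, although every equilibrium price is at least 1.
\end{itemize}
\end{theorem}

\section{Characterization of Nash Dynamics: From Any Admissible Mechanism to the Core}

We now describe where the dynamics stops. Tighten the core constraints by one increment:
\[
\mathcal C_\eps=\{y\in\mathbb R_{\ge0}^N:\ y(T)\le(c(T)-\eps)^+\text{ for all }T\subseteq N\}.
\]

\begin{theorem}\label{thm-core}
A bid vector is stable if and only if it is aligned and its target vector $\pi$ is a maximal element of $\mathcal C_\eps$. For each stable vector there is a buyer-optimal core point $y$ such that, in every admissible mechanism, both $u_i$ and $y_i$ lie in $[\pi_i,\pi_i+\eps]$ for all $i$.
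\end{theorem}

The error is $\eps$ for each buyer, and it does not accumulate with the size of the market. The theorem also tells us exactly when the dynamics leads to VCG.

\begin{theorem}\label{thm-vcg}
If $u^*\in\mathcal C$, there is a unique stable vector. Its targets are $\pi_i=(u_i^*-\eps)^+$, and in every admissible mechanism its utilities satisfy $u_i^*-\eps\le u_i\le u_i^*$. If $u^*\notin\mathcal C$, the utilities at stable vectors stay bounded away from $u^*$ as $\eps\to0$.
\end{theorem}

The condition $u^*\in\mathcal C$ holds whenever $w$ is submodular. This is the case for gross substitutes valuations~\cite{AM}, and in particular for matching markets~\cite{Sha}.

\begin{corollary}\label{cor-prices}
In a matching market, let the seller select a competitive equilibrium of the bids by any rule. From any initial bids, the dynamics converges to an efficient matching and to prices with $p_j^*\le p_j\le p_j^*+\eps$ for every item $j$.
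\end{corollary}

In matching markets convergence is also faster and more robust than in general.

\begin{theorem}\label{thm-matching}
Consider a matching market.
\begin{itemize}
\item[(a)] Suppose that at each step an arbitrary set of buyers respond simultaneously to the current bids. From any initial bids, the stable vector is reached within $\lceil V/\eps\rceil+2$ rounds.
\item[(b)] If the market is discrete, the initial bids are aligned and buyers move one at a time, there are at most $\opt/\eps+n$ moves in total.
\end{itemize}
\end{theorem}

The leading terms are exact. Let two buyers with value $V$ for one item start from zero bids. They need $V/\eps$ rounds if they move simultaneously, and at least $V/\eps$ moves if they alternate. Disjoint copies of this market need at least $\opt/\eps$ moves.

\section{Concluding Remarks}

The convergence found by Chen and Deng is a general property of aligned bidding with quasi-linear utilities. It does not depend on substitutes, on item prices, or on the payment rule within the admissible range. Substitutes matter for a different reason: they place the VCG utilities in the core and so make the limit unique. Unit demand gives, in addition, faster convergence and tolerance of simultaneous moves.

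Our results have two limitations. First, for a general admissible mechanism the limit is only an $\eps$-Nash equilibrium. Second, a buyer must find $d_i$, which requires information about the other bids and two solutions of the winner determination problem, and we count steps without regard to this cost. We also leave open whether a different bidding rule restores convergence under income effects.

\appendix

\section{Proofs in Section 3}

\subsection{Proof of Lemma~\ref{lem-br}}

\begin{proof}
Let $o$ be the chosen outcome. Admissibility gives $P_i\ge W(\bb_{-i})-\sum_{k\ne i}b_k(o)$. Hence, whatever $i$ bids,
\[
u_i\le v_i(o)+\sum_{k\ne i}b_k(o)-W(\bb_{-i})\le d_i .
\]
Now let $i$ play the aligned best response. If $\pi_i=0$, then $b_i=v_i$. If $\pi_i>0$, then $i$ is pivotal, so $b_i(o)>0$. In both cases $v_i(o)-b_i(o)=\pi_i$, and $P_i\le b_i(o)$ gives $u_i\ge\pi_i$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-potential}}

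\begin{proof}
(a) We have $W(\bb')=W(\bb_{-k})+\min\{d_k,\eps\}$ and $\pi_k'=(d_k-\eps)^+$. Therefore
\[
W(\bb')+\pi_k'=W(\bb_{-k})+d_k=W(v_k,\bb_{-k})\le W(\bb)+\pi_k ,
\]
where the inequality holds because $v_k\le b_k+\pi_k$. If $b_k$ was aligned, then by~\eqref{eq-margin} the right side equals $W(\bb_{-k})+\max\{d_k,\pi_k\}$.

(b) Let $o$ attain $W(\bb'_{-i})$. If $b_k'(o)>0$ or $\pi_k'=0$, then
\[
b_k'(o)+\pi_k'=v_k(o)\le b_k(o)+\pi_k .
\]
All other bids and targets are unchanged, so $\Psi_i'\le\Psi_i$. Otherwise $b_k'(o)=0$ and $\pi_k'>0$. The first condition gives $W(\bb'_{-i})\le W(\bb_{-k})$, and the second gives $W(\bb_{-k})=W(\bb')-\eps$. So $\Psi_i'\le\Psi'-\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-pivotal}}

\begin{proof}
Let $o$ maximize the total bid. A pivotal buyer has $b_i(o)>0$. If his bid is aligned, it follows that $b_i(o)+\pi_i=v_i(o)$. Summing over these buyers proves the first claim. The same identity holds for a buyer with target zero. So under the hypothesis of the second claim, $\Psi=\sum_iv_i(o)\le\opt$, and equality holds by~\eqref{eq-range}.
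\end{proof}

\subsection{Proof of Theorem~\ref{thm-upper}}

\begin{proof}
Scale so that $\eps=1$. All bids, targets and potentials are then integers.

(a) At most $n$ moves start from a bid that is not aligned. By~\eqref{eq-range}, at most $nV$ moves decrease $\Psi$.

Next consider a raise by an aligned buyer $k$ that leaves $\Psi$ unchanged. By Lemma~\ref{lem-potential}(a) we have $d_k\ge\pi_k\ge1$, so the raise leaves him with margin 1. While $\Psi$ keeps its value, his margin stays at least 1, by Lemma~\ref{lem-potential}(b) and because his own activations leave it at 1. So he does not raise again until $\Psi$ falls. There are thus at most $n(nV+1)$ such raises.

All remaining moves are lowering moves, and each of them decreases $W(\bb)$ by at least 1. No move increases $W(\bb)$ by more than 1, since $W(\bb')\le W(\bb_{-k})+1$. As $0\le W(\bb)\le nV$, the lowering moves outnumber the other moves by at most $nV$. The total is $O(n^2V)$.

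(b) Let $E$ and $E'$ be the values of $\Psi-K$ at the start and at the end of a round. Group the buyers who end the round with a positive target by the value $\psi$ of the potential just after their last activation in the round. There are at most $E-E'+1$ groups.

Fix a group, and consider the last moment of the round at which $\Psi=\psi$. At that moment its members have their final, aligned bids, and they are pivotal by Lemma~\ref{lem-potential}(b). By Lemma~\ref{lem-pivotal} their targets sum to at most $K$. Since $W(\bb)\le K$, at the end of the round we get
\[
E'\le\pi(N)\le(E-E'+1)K,\qquad\text{that is,}\qquad E'-K\le\frac{K}{K+1}\,(E-K).
\]
Initially $E\le nV\le nK$. So $E\le2K$ after $\lceil(K+1)\ln n\rceil$ rounds. By the proof of Theorem~\ref{thm-main}, $2K$ more rounds bring $E$ to zero, and two further rounds make the vector stable.
\end{proof}

\section{Proofs in Section 4}

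If all bids are aligned, then $\sum_i(v_i(o)-\pi_i)^+=\max_S\sum_{i\in S}(v_i(o)-\pi_i)$, and therefore
\begin{equation}\label{eq-sets}
W(\bb)=\max_{S\subseteq N}\,\bigl(w(S)-\pi(S)\bigr),\qquad W(\bb_{-i})=\max_{S\not\ni i}\,\bigl(w(S)-\pi(S)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm-core}}

\begin{proof}
Let $\bb$ be aligned. Substituting $T=N\setminus S$ in~\eqref{eq-sets} gives
\[
\Psi-\opt=\max_T\,(\pi(T)-c(T)),\qquad \Psi_i-\opt=\max_{T\ni i}\,(\pi(T)-c(T)).
\]
So $\Psi=\opt$ if and only if $\pi\in\mathcal C$, and in that case
\begin{equation}\label{eq-slack}
s_i=\min_{T\ni i}\,(c(T)-\pi(T)).
\end{equation}
Hence $\pi\in\mathcal C_\eps$ if and only if $\bb$ is safe in the sense of the proof of Theorem~\ref{thm-main}. Moreover, coordinate $i$ of such a $\pi$ can be increased within $\mathcal C_\eps$ if and only if $s_i>\eps$. So $\pi$ is maximal in $\mathcal C_\eps$ if and only if $\bb$ is safe and all margins are at most $\eps$. Such a vector is stable. Conversely, a stable vector has these properties, since $\Psi=\opt$ by Lemma~\ref{lem-pivotal}.

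At a stable vector, Lemma~\ref{lem-br} and~\eqref{eq-margin} give
\begin{equation}\label{eq-util}
\pi_i\le u_i\le d_i=\pi_i+s_i\le\pi_i+\eps .
\end{equation}
Let $y\ge\pi$ be a maximal element of $\mathcal C$. A set $T$ that attains the minimum in~\eqref{eq-slack} shows that $y_i-\pi_i\le y(T)-\pi(T)\le s_i\le\eps$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm-vcg} and Corollary~\ref{cor-prices}}

\begin{proof}
Let $\bar\pi_i=(u_i^*-\eps)^+$. The constraints for singletons show that every element of $\mathcal C_\eps$ is at most $\bar\pi$. If $u^*\in\mathcal C$ and $\bar\pi(T)>0$, then $\bar\pi(T)\le u^*(T)-\eps\le c(T)-\eps$. So $\bar\pi$ is the greatest element of $\mathcal C_\eps$, and by Theorem~\ref{thm-core} it gives the only stable vector. Taking $T=\{i\}$ in~\eqref{eq-slack} gives $\pi_i+s_i\le u_i^*$, and the bounds on $u_i$ follow from~\eqref{eq-util}. If $u^*\notin\mathcal C$, then $u^*$ has positive distance from the closed set $\mathcal C$, while $u$ is within $\eps$ of $\mathcal C$ in every coordinate.

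For the corollary, the limit matching is efficient, so it is supported by $\mathbf p^*$. If buyer $i$ gets item $j$, then $p_j-p_j^*=u_i^*-u_i\in[0,\eps]$. An unsold item is free in both price vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-matching}}

We use the well-known exchange property of assignment functions~\cite{Mur}, and include its proof. We abbreviate adding and removing a buyer by $+$ and $-$.

\begin{lemma}\label{lem-exchange}
In a matching market, let $A,B\subseteq N$ and $i\in A\setminus B$. Then $w(A)+w(B)$ is at most $w(A-i)+w(B+i)$, or it is at most $w(A-i+k)+w(B+i-k)$ for some $k\in B\setminus A$. In particular, taking $B\subseteq A$ shows that $w$ is submodular.
\end{lemma}

\begin{proof}
Take optimal matchings $\mu$ for $A$ and $\nu$ for $B$. If $\mu$ does not cover $i$, the first inequality holds. Otherwise $i$ is an endpoint of a path in the symmetric difference of $\mu$ and $\nu$. Exchange the two matchings along this path, which preserves their total weight. The other endpoint is an item, or a buyer $k$ covered by $\nu$ but not by $\mu$. If it is a buyer outside $A$ we get the second inequality, and otherwise the first.
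\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-matching}]
(a) After one round all bids are aligned. Let $e=\max_k(\pi_k-u_k^*)^+\le V$. We claim that
\begin{equation}\label{eq-d}
u_i^*\le d_i\le u_i^*+e .
\end{equation}
By~\eqref{eq-sets},
\[
d_i=\max_{S\ni i}\,\bigl(w(S)-\pi(S-i)\bigr)-\max_{S\not\ni i}\,\bigl(w(S)-\pi(S)\bigr).
\]
If $S$ attains the second maximum, then $d_i\ge w(S+i)-w(S)\ge u_i^*$ by submodularity. Now let $S$ attain the first maximum, and apply Lemma~\ref{lem-exchange} with $A=S$ and $B=N-i$. In its first case, $d_i\le w(S)-w(S-i)\le u_i^*$. In its second case,
\[
d_i\le w(S)-w(S-i+k)+\pi_k\le u_i^*-u_k^*+\pi_k\le u_i^*+e .
\]
This proves~\eqref{eq-d}.

Consequently each activated buyer gets a new target with $(\pi_i-u_i^*)^+\le(e-\eps)^+$, whoever moves at the same time. So $e$ never increases, and each round reduces it to at most $(e-\eps)^+$. After $\lceil V/\eps\rceil$ more rounds, $e=0$. From then on $d_i=u_i^*$ for all $i$, and one last round sets every target to $(u_i^*-\eps)^+$.

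(b) We first show that a move by $k$ does not increase the margin of any $i\ne k$. Fix all bids other than that of $k$. Let $D$ be the value that $d_k$ would have if $i$ bid zero. By submodularity, applied to the market with valuations $(v_k,\bb_{-k})$, we have $d_k\le D$. By~\eqref{eq-margin}, the margin of $i$ as a function of the target $x$ of $k$ is a constant plus
\[
(d_k-x)^+-(D-x)^+ .
\]
This function is nondecreasing, and it is constant for $x\le d_k$. The new target of $k$ is at most $d_k$, so it minimizes the margin of $i$.

Hence a buyer's margin stays at most $\eps$ after his first activation. He can lower his bid only at that activation, and he then decreases $W(\bb)$ by at most his initial margin minus $\eps$. The initial margins sum to at most the initial value $W_0$ of $W(\bb)$, since $s_i\le b_i(o)$ at a maximizing outcome $o$.

A raise with $d_k\ge\eps$ increases $W(\bb)$ by exactly $\eps$. A raise with $d_k=0$ leaves $W(\bb)$ unchanged and sets the target to zero, after which $k$ never moves. So there are at most $n$ raises of the second kind. If there are $R$ raises of the first kind and $L$ lowering moves, then
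\[
\opt\ge W_0+\eps R-(W_0-\eps L)=\eps(R+L). \qedhere
\]
\end{proof}

\section{Markets with Slow Convergence}

This appendix proves Theorem~\ref{thm-lower}. We take $\eps=1$, start from aligned bids, and pad with buyers of value zero when needed.

It suffices to construct markets with abstract outcomes. Given such a market, create an item for each unordered pair $\{(i,o),(k,o')\}$ with $i\ne k$ and $o\ne o'$. Let $X_{i,o}$ be the set of items whose label contains $(i,o)$. Let buyer $i$ value a bundle at the largest $v_i(o)$ for which it contains $X_{i,o}$, and at zero if there is none. For $i\ne k$, the sets $X_{i,o}$ and $X_{k,o'}$ are disjoint exactly when $o=o'$. So this combinatorial auction has the same $w$ and $V$, and by~\eqref{eq-sets} its targets follow the same dynamics.

\subsection{Proof of Theorem~\ref{thm-lower}(a)}

Let $n=3h+1$. There are two teams of $h$ buyers, $h$ followers, and one more buyer $z$. The outcomes are $\alpha$, $\beta$, and an outcome $\beta_f$ for each follower $f$. The nonzero values are as follows.
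\begin{itemize}
\item Each member of the first team values $\alpha$ at $V$.
\item Each member of the second team values $\beta$ and every $\beta_f$ at $V$.
\item Follower $f$ values every outcome except $\beta_f$ at 2.
\item Buyer $z$ values every $\beta_f$ at 1.
\end{itemize}
Each aligned bid is described by one number. Initially the team members bid 1, and the others bid truthfully. Let $A$ and $B$ be the total bids of the teams and $F$ that of the followers.

As long as every follower bids 1 or 2, no $\beta_f$ beats $\beta$. So $W(\bb)=\max\{A,B\}+F$, and $z$ never moves. For a follower $f$ we have $W(\bb_{-f})=\max\{A,B+1\}+F-b_f$. Hence $d_f=2$ if $A>B$, and $d_f=1$ otherwise. His response is to bid 1 in the first case and 2 in the second.

Activate a member of the first team. He raises by 1, so that $A=B+1$. From then on, repeatedly activate a member of the trailing team whose bid is at most $V-2$. He raises by 2, and his team leads by 1. The lead changes in this way at least $2h\lfloor(V-1)/2\rfloor$ times.

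After each change of the lead, activate all followers, all members of the leading team, and $z$. Every follower moves. The members of the leading team have margin 1 and do not move. Thus each change of the lead causes $h$ moves, and every two changes complete a round. This gives $\Omega(n^2V)$ moves and $\Omega(nV)$ rounds. \qed

\subsection{Proof of Theorem~\ref{thm-lower}(b)}

Let $K\ge L\ge1$ be integers. We build a market with $L$ levels, each of which keeps the dynamics busy for $K$ rounds. The difficulty is that a buyer who is needed later would give up his target if he were activated while losing. We therefore pass the lead around a ring of outcomes, and activate each waiting buyer at a moment when he wins by exactly 1.

\medskip\noindent{\em Buyers.} Level $\ell$ has the following buyers, where $r=r_\ell$ is defined below.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
buyers & initial target & final target\\\hline
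drivers $g_1,\ldots,g_r$ & $2K$ & $0$\\
absorbers $a_1,a_2,a_3$ & $0$ & $K$\\
absorbers $a_4,\ldots,a_r$ & $0$ & $0$\\
one keeper & $0$ & $4K$\\
four fighters and three starters & $2K$ & $0$\\\hline
\end{tabular}
\end{center}
The {\em passengers} of level $\ell$ are the drivers, fighters and starters of all later levels, together with the keeper and $a_1,a_2,a_3$ of all earlier levels. Let $r_\ell$ be the number of passengers plus 3. This defines $r_L,\ldots,r_1$ in turn. There is one further buyer $z$, with target 0.

The sums $Q_\ell=\sum_{k\ge\ell}(r_k+7)$ satisfy $Q_\ell=2Q_{\ell+1}+4\ell+6$. So the number of buyers is at most $2Q_1\le(8L+12)2^L$. For a given large $n$ we may therefore take $L=\Theta(\log n)$ with $L\le\log_2n$.

\medskip\noindent{\em Outcomes.} Level $\ell$ has outcomes $o_1,\ldots,o_r$, with indices modulo $r$. The {\em members} of $o_t$ are $g_t,a_t,a_{t+1}$, the keeper and the three starters of the level, and in addition:
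\begin{itemize}
\item two of the fighters for $o_1$, and the other two for $o_2$;
\item at most one passenger for each $t\ge3$, so that each passenger is used exactly once.
\end{itemize}
The {\em reference target} of a member is his final target if he is a starter of level $\ell$ or belongs to an earlier level. Otherwise it is his initial target.

Put $R_\ell=45K+\ell$. A member values the outcome at his reference target plus an integer share of at least $5K$. The shares sum to $R_\ell+1$ for $o_1$ and to $R_\ell$ for the other outcomes. This is possible because an outcome has at most nine members. Non-members value the outcome at zero. Finally, there is an outcome $o_0$ whose only member is $z$, with value $R_1$. The reference targets in any outcome sum to at most $6K$, so $45K\le\opt\le53K$.

\medskip\noindent{\em Responses.} All targets will stay in $[0,4K]$, so the bids of members are never truncated at zero. The total bid on an outcome, which we call its {\em height}, is then the sum of the shares plus the sum over members of the reference target minus the current target.

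For a buyer $i$, let $H^+$ be the greatest height of an outcome of which he is a member, and $H^-$ the greatest height of any other outcome. Put
\begin{equation}\label{eq-rule}
x=\pi_i+H^+-H^--1 .
\end{equation}
If $x\le4K$, his new target is $x^+$. Indeed, his values as a member are at least $5K$, so without his bid his own outcomes have height at most $H^++\pi_i-5K\le H^-$. Thus $W(\bb_{-i})=H^-$ and $d_i=(x+1)^+$.

\medskip\noindent{\em The other levels do not interfere.} We play the levels in order. While level $\ell$ is played, the earlier levels are at their final targets and the later levels are at their initial targets. The outcomes of a level $k\ne\ell$ then behave as follows.
\begin{itemize}
\item Let $k<\ell$. Then $o_1$ has height $R_k+1$ and $o_2$ has height $R_k$, since the driver, absorbers, fighters and keeper contribute $2K-2K+4K-4K=0$. Every other outcome has height at most $R_k+2K-4K+2K=R_k$, even if its passenger is a buyer of level $\ell$ with target zero.
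\item Let $k>\ell$. The starters contribute $-6K$ and a passenger at most $4K$, whatever his target. So the height is at most $R_k+1-2K\le R_1$.
\end{itemize}
Hence all outcomes outside level $\ell$ have height at most $R_\ell$, and this remains true if the target of a level-$\ell$ buyer is set to zero. The height $R_\ell$ is attained by the {\em floor}, which is $o_0$ if $\ell=1$ and the outcome $o_1$ of level $\ell-1$ otherwise. The floor has no member from level $\ell$ or later. So a buyer of level $\ell$ always has $H^-\ge R_\ell$, and in applying~\eqref{eq-rule} to him we may compute $H^+$ within level $\ell$.

\medskip\noindent{\em Playing a level.} Write $R=R_\ell$. There are three stages.
\begin{enumerate}
\item Activate the three starters. The values of $x$ are $-4K$, $-2K$ and $0$, so all three targets become zero. Now $o_1$ has height $R+1$, and the other outcomes of the level have height $R$. We say that $o_1$ {\em leads}.

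\item Make $K$ laps. In a lap, do the following for $t=1,\ldots,r$, starting with $o_t$ in the lead.
\begin{itemize}
\item Activate all members of $o_t$ and all buyers with target zero. The members have margin 1 and the others have margin 0, so nobody moves.
\item Activate $g_{t+1}$. He has $H^+=R$ and $H^-=R+1$. His target falls by 2, and $o_{t+1}$ rises to $R+2$.
\item Activate $a_{t+1}$, who is a member of both $o_t$ and $o_{t+1}$. He has $H^+=R+2$ and $H^-=R$. His target rises by 1. Now $o_t$ has height $R$, and $o_{t+1}$ leads with height $R+1$.
\end{itemize}
Every buyer with a positive target belongs to level $\ell$ or is one of its passengers. So each lap is a round. After $K$ laps the drivers have target 0, the absorbers have target $K$, and $o_1$ leads.

\item Alternately activate a fighter of $o_2$ and a fighter of $o_1$, always one with a positive target, $2K$ times on each side. Each time the fighter's outcome trails by 1, so his target falls by 2. At the end all fighters have target 0, and $o_1$ and $o_2$ have heights $R+4K+1$ and $R+4K$.

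Next activate the keeper. He has $H^-=R$, so his target becomes $4K$, and $o_3,\ldots,o_r$ drop to height $R-4K$. Finally activate $a_4,\ldots,a_r$. Their outcomes are among $o_3,\ldots,o_r$ and stay at height at most $R-2K$, so $x<0$ and their targets become zero.
\end{enumerate}
All buyers of the level now have their final targets, and the next level can begin. In total the dynamics lasts at least $KL=\Omega(K\log n)$ rounds. \qed

\section{Markets without Convergence}

The two examples below prove Theorem~\ref{thm-cycle}.

\begin{example}{\sc (Simultaneous moves)}
There are two items. Buyer 0 is additive and values each item at 1. Buyer 1 values only the first item and buyer 2 only the second, both at 1. Let $\eps\le1/3$. At the targets $(0,\,1-\eps,\,1-\eps)$ we have $d_0=2-2\eps$ and $d_1=d_2=0$. So a simultaneous step leads to the targets $(2-3\eps,\,0,\,0)$. There $d_0=0$ and $d_1=d_2=2-\max\{1,3\eps\}=1$, and the next step returns to the first vector.
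\end{example}

\begin{example}{\sc (Income effects)}
There are buyers $1,\ldots,5$ and items $1,\ldots,4$. Buyer $i$ is interested only in items $i-1$ and $i$, where these exist. Let $\lambda=(1,6,18,54)$. His utility for such an item $j$ at price $p$ is $1-p/\lambda_j$, and his utility for no item is 0. That is, he cares about the percentage discount.

Every competitive equilibrium has $p_j\ge\lambda_j$ for all $j$. Otherwise, let $J$ be the set of items with $p_j<\lambda_j$. At least $|J|+1$ buyers are interested in an item of $J$, and each of them would have to get an item of $J$.

An aligned bid of buyer $i$ has the form $b_{ij}=t_i\lambda_j$ on his items, with $0\le t_i\le1$. His margin is nondecreasing in $t_i$, and strictly increasing where it is positive. So a bid with margin exactly $\eps$ is his aligned best response. Let $\eps\le1/201$, and write
\[
t_i=\eps\,(200+z_i/54),\qquad -63\le z_i\le27 .
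\]
A matching of all four items to interested buyers has total bid at least $198.8\cdot79\,\eps$. Any other matching has total bid at most $200.5\cdot78\,\eps$, which is less. For each $k$, exactly one matching of the first kind omits buyer $k$. If $h_k$ is its total bid, then
\[
W(\bb_{-k})=h_k,\qquad W(\bb)=\max_kh_k,\qquad h_{k+1}-h_k=\lambda_k(z_k-z_{k+1})\,\frac{\eps}{54}.
\]
These formulas give the following table, in which margins are measured in units of $\eps/54$.
\begin{center}
\begin{tabular}{|c|rrrrr|rrrrr|}\hline
activated & $z_1$&$z_2$&$z_3$&$z_4$&$z_5$ & $s_1$&$s_2$&$s_3$&$s_4$&$s_5$\\\hline
start & $27$&$-9$&0&0&0 & 36&0&54&54&54\\
2 & $27$&$9$&0&0&0 & 72&\textbf{54}&0&0&0\\
3 & $27$&$9$&3&0&0 & 108&90&\textbf{54}&0&0\\
4 & $27$&$9$&3&1&0 & 144&126&90&\textbf{54}&0\\
1 & $-63$&$9$&3&1&0 & \textbf{54}&126&90&54&0\\
2 & $-63$&$-9$&3&1&0 & 0&\textbf{54}&126&90&36\\
1 & $27$&$-9$&3&1&0 & \textbf{54}&18&90&54&0\\
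3 & $27$&$-9$&0&1&0 & 36&0&\textbf{54}&72&18\\
4 & $27$&$-9$&0&0&0 & 36&0&54&\textbf{54}&54\\
5 & $27$&$-9$&0&0&0 & 36&0&54&54&\textbf{54}\\\hline
\end{tabular}
\end{center}
In each row only the activated buyer may change his bid, and he ends with margin exactly $\eps$. So every step is an aligned best response. The last row equals the first, and the sequence repeats forever. Throughout the cycle, every bid on item $j$ is at most $201\eps\lambda_j$.
\end{example}

\end{document}
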